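# The inverse problem and clusters for KP solitons in every positroid cell

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $0<k<n$ and real numbers $\kappa_1<\dots<\kappa_n$. Put $v_j=(\kappa_j,\kappa_j^2)$ and $V_j=(\kappa_j,\kappa_j^2,\kappa_j^3)$. For a $k$-subset $J$ of $[n]$, let $v_J,V_J$ be the corresponding sums, and let $K_J=\prod_{i<j\in J}(\kappa_j-\kappa_i)$. We write $Sab$ for $S\cup\{a,b\}$. Throughout, $\kappa$ is *generic*:

* **(G1)** Distinct subsets of $[n]$ of equal size have distinct $\kappa$-sums.
* **(G2)** The map $e_j\mapsto V_j$ sends any three linearly independent roots $e_a-e_b$ to independent vectors.

These conditions exclude a proper algebraic subset. By (G1), two independent roots have independent images under $e_j\mapsto v_j$.

A point $A\in Gr(k,n)_{\ge0}$ gives the KP solution $u_A=2\partial_x^2\ln\sum_Je^{L_J}$, where
$$L_J=\ln(\Delta_J(A)K_J)+V_J\cdot(x,y,t).$$
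For fixed $t$, the *contour plot* $\mathcal C_t(A)$ is the corner locus of $f=\max_JL_J$ in the plane of $z=(x,y)$. Each region is *labelled* by its dominant $J$. The *inverse problem* asks whether $t$ and $\mathcal C_t(A)$ determine $A$.

An edge $e$ between regions $Sa$ and $Sb$ is a *soliton edge* of type $ab$, and we put $S_e=S$. A trivalent vertex with three soliton edges is *white* if its labels are $Sa,Sb,Sc$, and *black* if they are $Sab,Sac,Sbc$.

An *X-crossing* is a place where four regions $Sac,Sad,Sbd,Sbc$ meet in this cyclic order. They meet either in one vertex, or in two trivalent vertices joined by a *phase shift*, an edge separating two opposite regions. The four soliton edges are the *arms* of the crossing. White vertices, black vertices and X-crossings are called *nodes*. A plot is *generic* if every vertex belongs to a node.

For a positroid $\mathcal M$ and $g\in\mathbb R^n$, the *asymptotic plot* $\mathcal C(\mathcal M,g)$ is defined in the same way from
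$$L_J=\sum_{j\in J}(g_j+v_j\cdot z),\qquad J\in\mathcal M .$$
It is the large-scale limit of contour plots along a direction of the KP hierarchy; $g_j=\pm\kappa_j^3$ corresponds to $t\to\pm\infty$. Call $g$ *generic* if, for each $z$, the indicator vectors of the dominant bases span an affine space of dimension at most two. This excludes finitely many proper subspaces. A positroid is *irreducible* if it has no loops or coloops.

### Previous results

Kodama and Williams [KW11, KW14] solved the inverse problem for generic plots in two cases:

1. $A$ is totally positive and the plot has no X-crossings;
2. $A$ is totally nonnegative and $|t|$ exceeds a threshold depending on $A$.

I know of no later extension of this range. The recent paper [BHPR] treats the totally positive case for two related equations and leaves their nonnegative case open.

Kodama and Williams also proved that the labels form a cluster in case 1. They conjectured that "there should be a suitable generalization" to arbitrary positroid cells. For Schubert cells without X-crossings, their reduced plabic graph theorem and [SSW] provide one. Galashin and Lam [GL] constructed cluster structures on all open positroid varieties. Soliton graphs of the top cell were studied further in [KK, GPW].

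### New results

**Theorem A.** There is $R=R(\kappa)$ with the following property. Let $A\in Gr(k,n)_{\ge0}$ and $t\in\mathbb R$. Suppose $\mathcal C_t(A)$ is generic and every arm of every X-crossing has length at least $R$. Then $A$ is the only point of $Gr(k,n)_{\ge0}$ with this plot at time $t$.

**Theorem B.** There is $L=L(\kappa)$ such that, for every $A\in Gr(k,n)_{\ge0}$, the hypothesis of Theorem A holds for all $t$ outside at most $\binom nk^4$ intervals of length at most $L$.

Theorem A contains case 1, since edges other than arms may be arbitrarily short. Theorem B contains case 2, and bounds the measure of the exceptional times uniformly in $A$. Exceptional intervals do occur, so the unrestricted inverse problem has a negative answer.

**Theorem C.** For every $T>0$ there are a generic $\kappa\in[0,7]^{30}$ and a curve of distinct points in one irreducible cell of $Gr(14,30)_{\ge0}$ whose labelled contour plots coincide at every time $|t|\le T$.

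The last theorem supplies the conjectured generalization of the cluster theorem.

**Theorem D.** Let $\mathcal M$ be an irreducible positroid whose cell has dimension $r$, and let $\Pi$ be the cone over its open positroid variety. Let $g$ be generic, and let $D$ be the set of labels of $\mathcal C(\mathcal M,g)$. Obtain $D^\circ$ from $D$ by discarding each region whose lowest point is an X-crossing. Then $|D^\circ|=r+1$, and there is a cluster $x_0,\dots,x_r$ of $\mathbb C[\Pi]$, frozen variables included, such that
$$\Delta_J=c_J\prod_ix_i^{a_{Ji}}\qquad(J\in D),$$
where $c_J\in\mathbb C^\times$ and $(a_{Ji})_{J\in D^\circ}\in GL_{r+1}(\mathbb Z)$.

I do not know whether the length hypothesis in Theorem A can be dropped for generic plots, or whether Theorem C has a totally positive analogue.

## 2. Local structure

In Sections 2–4, constants depend only on $\kappa$. The *depth* of $J$ is $\delta_J=f-L_J\in[0,\infty]$. Finite depths are uniformly Lipschitz in $z$. The points $v_j$ are in convex position, and the *chord* $ab$ is the segment $v_av_b$. If the chords $ab$ and $cd$ cross, then
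$$\Delta_{Sab}\Delta_{Scd}=\Delta_{Sac}\Delta_{Sbd}+\Delta_{Sad}\Delta_{Sbc}.\tag{1}$$
The $K_J$ also satisfy (1), being Vandermonde minors.

For $i\in I\setminus J$ we have $\Delta_I\Delta_J=\sum_{j\in J\setminus I}\pm\Delta_{I-i+j}\Delta_{J-j+i}$. Taking the largest term gives, for $\mathcal C_t(A)$, an index $j\in J\setminus I$ with
$$\delta_{I-i+j}+\delta_{J-j+i}\le\delta_I+\delta_J+C_0\quad\text{for all }z.\tag{2}$$

We use standard facts about matroid polytopes. Their edges are parallel to roots and their faces are matroid polytopes. The two-dimensional ones are exactly the label sets of the three kinds of node. In particular, a generic $g$ gives a generic plot, and we consider only such asymptotic plots.

**Lemma 1.** (a) At an X-crossing, the chords $ab$ and $cd$ do not cross.

(b) In $\mathcal C_t(A)$, an edge between $Sac$ and $Sbd$, with $a,b,c,d$ distinct, has length at most a constant $C_1$.

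*Proof.* (a) Suppose the chords cross. After swapping $c,d$ if necessary, $\delta_{Sac}=\delta_{Sbd}=0$ on the node. For $\mathcal C_t(A)$, relation (1) for $\Delta$ and $K$ gives $\delta_{Sab}+\delta_{Scd}<0$, which is impossible. For an asymptotic plot, (1) gives $Sab,Scd\in\mathcal M$. Their depths sum to zero, so both are dominant, contrary to the genericity of $g$.

(b) By (2), there is $j\in\{b,d\}$ with $0\le\delta_{Sjc}\le C_0$ along the whole edge. Let $j'$ be the other element of $\{b,d\}$. The unit direction $u$ of the edge is orthogonal to $(v_a-v_j)+(v_c-v_{j'})$. These two summands are independent, so the slope $(v_a-v_j)\cdot u$ of $\delta_{Sjc}$ is nonzero. It has only finitely many possible values. ∎

A *probe* is a pair $(e,m)$, where $e$ is a soliton edge of type $ab$ and $m\notin S_eab$. Its *coordinate* is $\Delta_{S_em}$. Its *direction* is the direction along $e$ in which $(v_m-v_a)\cdot z$ increases. The rate of increase is the distance from $v_m$ to the line $v_av_b$, so it is at least a constant $\gamma>0$. At a node, a probe is *incoming* or *outgoing* according to its direction.

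These directions play the role of Postnikov's perfect orientations [Po]. The edge vectors in Lemma 3 are in the spirit of [AGPR].

**Lemma 2.** For each incoming probe $(e,m)$ at a node, either $\Delta_{S_em}=Q_1$ with the same index set on both sides, or there is a three-term Plücker relation
$$\Delta_{S_em}\Delta_I=\pm Q_1Q_2\pm Q_3Q_4 .$$
Here $I$ is a label at the node, and each $Q_i$ is the coordinate of a label at the node or of an outgoing probe. At white and black vertices, the outgoing probes used have the same $m$.

*Proof.* *White vertex.* The edge of type $ab$ leaves in the direction where $(v_c-v_a)\cdot z$ decreases. So it is outgoing for $m$ exactly when the chord $ab$ separates $m$ from $c$. For $m\notin Sabc$, exactly one of the three probes is outgoing, and all three have coordinate $\Delta_{Sm}$. For $m\in\{a,b,c\}$, the set $Sm$ is a label.

*Black vertex.* The edge of type $ab$ has $S_e=Sc$ and leaves in the direction where $(v_c-v_a)\cdot z$ increases. So exactly one of the three probes with a given $m$ is incoming. Use the three-term relation on $a,b,c,m$.

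*X-crossing.* Name the indices so that $Sac$ and $Sbd$ are dominant on the whole node. Let $e_i$ be the arm with $S_{e_i}=Si$. The arms $e_a,e_b$ have type $cd$. They leave in opposite directions, since $(v_b-v_a)\cdot z$ decreases along $e_a$ and increases along $e_b$. Likewise $e_c,e_d$ leave in opposite directions.

By Lemma 1(a), $a$ and $b$ lie on the same side of the chord $cd$. Hence one of $(e_a,b)$ and $(e_b,a)$ is outgoing. Both have coordinate $\Delta_{Sab}$. The same holds for $(e_c,d)$, $(e_d,c)$ and $\Delta_{Scd}$.

For $m\notin Sabcd$, one arm of each opposite pair is outgoing. Rename the indices so that these are $e_a$ and $e_c$. Then
$$\Delta_{Sbm}\Delta_{Sac}=\pm\Delta_{Sam}\Delta_{Sbc}\pm\Delta_{Sab}\Delta_{Scm},$$
and the relation on $a,c,d,m$ treats $\Delta_{Sdm}$. ∎

An index $j$ that lies in every label is a coloop. Indeed, choose $u$ so that $v_j\cdot u$ is the unique minimum of the $v_i\cdot u$. Far out in direction $u$, the dominant bases maximize $v_J\cdot u$, and such a basis contains $j$ only if $j$ is a coloop.

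**Lemma 3.** Fix a generic plot. Consider matrices whose label coordinates are nonzero, and for which each index lying in every label is a coloop. On these matrices, every Plücker coordinate is a fixed polynomial in the probe coordinates, the label coordinates and the inverses of the label coordinates.

*Proof.* For a label $J$ and $j\in J$, let $w_j^J$ be the vector in the row space that is $1$ at $j$ and $0$ on $J-j$. Its other entries are $\pm\Delta_{J-j+m}/\Delta_J$. It suffices to express these vectors. If $j$ lies in every label, $w_j^J$ is a standard basis vector.

Suppose a soliton edge separates $J=Sa$ from $J'=Sb$. The entries of $w_a^J$ already have the required form, and for $j\in S$,
$$w_j^J=w_j^{J'}-(w_j^{J'})_a\,w_a^J .$$
Any two regions are connected by crossing soliton edges, because a phase shift can be bypassed through two arms. Now induct on the distance from $J$ to a label not containing $j$. ∎

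**Lemma 4.** In a generic plot, fix $m$ and consider a simple directed cycle of probes $(e,m)$ through white and black vertices. The cycle encloses an X-crossing.

*Proof.* Let $p_j$ be the position of $j$ in the order $m,m+1,\dots,m-1$, and put $\sigma(J)=\sum_{j\in J}p_j$. If $p_a<p_b$, the triangle $v_m,v_a,v_b$ is counterclockwise. So the direction of a probe of type $ab$ is $v_b-v_a$ rotated by $+90^\circ$, and the region with larger $\sigma$ is on its right. Thus crossing the cycle outward always raises $\sigma$, or always lowers it.

Suppose no X-crossing is enclosed. Take an enclosed region with minimal $\sigma$ in the first case, and maximal $\sigma$ in the second. List its edges counterclockwise. Crossing the $s$-th edge outward replaces some $a_s$ by some $b_s$, and all the differences $p_{b_s}-p_{a_s}$ have the same sign. The region is convex, so its outward normals satisfy
$$\det(v_{b_s}-v_{a_s},\,v_{b_{s+1}}-v_{a_{s+1}})>0 .$$
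Each corner is white or black, so $a_s=a_{s+1}$ or $b_s=b_{s+1}$. The sign of the determinant therefore depends only on the cyclic order of three indices. It stays positive if each $v_j$ is replaced by $(p_j,p_j^2)$. This says that $p_{a_s}+p_{b_s}$ increases strictly all the way around the region, a contradiction. ∎

## 3. Proof of Theorem A

Let $B\in Gr(k,n)_{\ge0}$ have the same plot at time $t$. Then $f_A-f_B$ is continuous and constant on each region, so it is constant. Rescale $B$ so that $f_A=f_B=f$. Then $\Delta_J(A)=\Delta_J(B)$ for every label $J$. Put
$$\omega_J(z)=e^{V_J\cdot(z,t)-f(z)},\qquad E_J(z)=|\Delta_J(A)-\Delta_J(B)|\,\omega_J(z).$$
Both $\Delta_J(A)\omega_J$ and $\Delta_J(B)\omega_J$ lie in $[0,1/K_J]$. So all $E_J$ are bounded on the plane. Call $E_{S_em}$ the *error* of the probe $(e,m)$. It has two properties.

**Along an edge.** Moving a distance $s$ in the direction of a probe multiplies its error by at least $e^{\gamma s}$. So a probe with nonzero error must run into a node.

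**At a node.** There is a constant $C_2\ge1$ such that, if an incoming probe arrives with error $E>0$, some outgoing probe starts with error at least $E/C_2$. At white and black vertices it can be taken with the same $m$.

To prove the second property, note that the identities of Lemma 2 hold for the bounded quantities $\Delta_J\omega_J$. Subtract the identities for $A$ and $B$. Labels have zero error. By Lemma 1(b), $\Delta_I\omega_I$ is bounded below on the node, and each $\omega_J$ changes by a bounded factor across it. So the incoming error is at most a constant times the largest error of the outgoing probes in the identity.

Suppose some probe has nonzero error. The two properties produce an infinite walk along probes. Put $\nu=\binom nk$, so that the plot has at most $\nu^3$ vertices.

Any $\nu^3+1$ consecutive edges of the walk have total length at least $R$. This is clear if one of them is an arm. Otherwise $m$ is constant along them, and they contain a simple directed cycle through white and black vertices. By Lemma 4 the cycle encloses an X-crossing, hence also its arms, so it has length at least $R$.

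Choose $R$ with $e^{\gamma R}>C_2^{\nu^3+1}$. Then the error is unbounded along the walk, a contradiction. So $A$ and $B$ have the same probe coordinates, and Lemma 3 gives $A=B$. ∎

## 4. Proof of Theorem B

Let $\Lambda$ be a Lipschitz constant for the depths. Put $\rho_0=\Lambda(R+C_1+1)$ and $\rho_{s+1}=2\rho_s+C_0$, where we may assume $C_0\geq 0$.

Call $t$ *exceptional* if, for some $z$, four bases $J_0,\dots,J_3$ with affinely independent $V_{J_i}$ all have depth at most $\rho_\nu$. For a fixed quadruple, the inequalities $|L_{J_i}-L_{J_0}|\le\rho_\nu$ confine $(x,y,t)$ to a parallelepiped. Changing $A$ only translates it. Hence the exceptional times lie in at most $\nu^4$ intervals whose lengths are bounded in terms of $\kappa$.

Let $t$ be non-exceptional and let $z$ be a vertex of the plot. At most $\nu-1$ depths at $z$ are positive, so for some $s<\nu$ none lies in $(\rho_s,\rho_{s+1}]$. By (2), the family
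$$\mathcal N=\{J:\delta_J(z)\le\rho_s\}$$
satisfies the basis exchange axiom. If its polytope had dimension at least three, (G2) would make $t$ exceptional. Since $z$ is a vertex, the polytope is therefore a triangle or a square.

Within distance $\rho_0/\Lambda$ of $z$, only members of $\mathcal N$ can dominate. In the triangle case, $z$ is a white or black vertex. In the square case, $f$ is on this disc the maximum of four affine functions whose gradients form a nondegenerate parallelogram. The corner locus of that maximum is an X-crossing with $z$ as a vertex. By Lemma 1(b), its phase shift has length at most $C_1$. So the crossing lies in the disc, and its arms have length at least $R$. ∎

## 5. Proof of Theorem C

The example is a point of $Gr(2,6)_{>0}$ together with twelve single solitons. Their phase shifts will hide one parameter of the first point.

### Construction

Consider twelve *positions* $1,1.5,2,\dots,6,6.5$ in cyclic order, where $0.5$ means $6.5$. Integer positions are *sites* and the others are *gaps*. Let $N$ be large and put $M=N^2$.

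* A site $j$ carries three indices $j^-,j,j^+$, with parameters $j-e^{-M},\ j,\ j+e^{-M}$.
* A gap $p$ carries two indices $p^-,p^+$, with parameters $p,\ p+e^{-N}$.

Perturb these 30 parameters by less than $e^{-2M}$ to make them generic.

The six middle indices form the *core*. The others form twelve *pairs* of cyclically adjacent indices. Each site $j$ owns two pairs, $\{(j-\frac12)^+,j^-\}$ and $\{j^+,(j+\frac12)^-\}$.

For $\lambda\in[1,1.05]$, take the $2\times6$ matrix with columns $\lambda^{(-1)^j}(\cos\frac{j\pi}6,\sin\frac{j\pi}6)^{\mathsf T}$. Its minors are
$$c_I=\begin{cases}1/2&\text{if $I$ is cyclically adjacent},\\ 1&\text{if }I=\{j,j+3\},\\ \lambda^{\pm2}\sqrt3/2<0.96&\text{if }I=\{j,j+2\}\bmod 6 .\end{cases}$$
Call the last kind of $I$ *bad*.

For each pair, add a last row and two adjacent columns supported in that row, with entry $e^{M/2}$ at the site index and $1$ at the gap index. Negating all later columns keeps the maximal minors nonnegative. The pair $\{6.5^+,1^-\}$ is appended at the end, followed by a cyclic shift with the usual sign.

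This gives $A_\lambda\in Gr(14,30)_{\ge0}$. A basis $J$ consists of a 2-subset $I$ of the core and one element of each pair. Its minor is $c_I$ times a factor $e^{M/2}$ for each index $j^\pm$ in $J$. The points $A_\lambda$ are distinct and lie in one irreducible cell.

Only minors with bad $I$ depend on $\lambda$. So it suffices to prove the following.

**Claim.** For large $N$, no basis with bad $I$ is dominant for any $z$, any $|t|\le T$ and any $\lambda\in[1,1.05]$.

Let $m_p$ be the number of elements of $J$ at position $p$, and let $\ell(p)=xp+yp^2$. Expanding $\ln(\Delta_JK_J)$ gives, up to a constant independent of $J$,
$$L_J=\ln c_I+\sum_pm_p\ell(p)-\frac M2\sum_{j=1}^6(m_j-1)^2-N\,\#\{\text{gaps }p:m_p=2\}+\beta_J+O\big(e^{-N}(1+|z|)\big).\tag{3}$$
Here $\beta_J=O(1)$, with constants depending only on $T$. Among bases with $m_j=1$ at every site, $\beta_J$ depends only on $t$ and the numbers $m_p$.

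Suppose the Claim fails along a sequence $N\to\infty$. The argument uses only (3) and the cyclic order of the positions on the parabola, so we may assume $I=\{1,3\}$. After passing to a subsequence, one of two cases holds.

### Case 1: $|z|\le N^{3/2}$

The term with $M=N^2$ forces $m_j=1$ at every site. So a site in $I$ puts one element in each neighbouring gap. Every other site puts an element in exactly one neighbouring gap, and we say that it *points* to that gap. Conversely, any choice of $I$ and pointers gives such a basis.

If site 4 points to $4.5$, replace $I$ by $\{1,4\}$ and let site 3 point to $2.5$. This preserves every $m_p$ and raises $c_I$ from below $0.96$ to $1$, contradicting dominance. So site 4 points to $3.5$. Symmetrically, site 6 points to $6.5$. Hence $m_{3.5}=m_{6.5}=2$.

Let $p\in\{1.5,2.5\}$ be the gap to which site 2 does not point. Let $q\in\{4.5,5.5\}$ be the gap to which site 5 does not point. Then $m_p=1$ and $m_q=0$. One element can be moved from $3.5$ to $p$ or to $q$, leaving all other counts unchanged:

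* To move it to $p$, replace $I$ by $\{1,2\}$ and let site 3 point to $2.5$.
* To move it to $q$, reverse the pointer of site 4, and also that of site 5 if $q=5.5$.

Symmetric moves start from $6.5$. Dominance and (3) give, for $s\in\{3.5,6.5\}$,
$$\ell(s)\ge\ell(p)-O(1),\qquad \ell(s)\ge\ell(q)+N-O(1).$$
The chords $\{3.5,6.5\}$ and $\{p,q\}$ cross. So some convex combination of $\ell(3.5)$ and $\ell(6.5)$ equals $\mu\ell(p)+(1-\mu)\ell(q)$, where $\mu\in(0,1)$ has finitely many possible values. It follows that $(1-\mu)N\le O(1)$, a contradiction.

### Case 2: $|z|>N^{3/2}$

Up to $o(|z|)$, only the second and third terms of (3) matter. They split into a sum over sites. Optimize the two pairs owned by site $j$, and let $h_j$ be the optimum when $j\in I$ minus the optimum when $j\notin I$. Dominance gives
$$\min(h_1,h_3)\ge\max(h_2,h_5)-o(|z|).$$
Let $\alpha\le\beta$ be the two numbers $\ell(j\pm\frac12)-\ell(j)$. Then
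$$h_j-\ell(j)=\max\left(\alpha+\beta,\ \beta-\tfrac M2,\ -2M\right)-\max\left(\alpha+\beta-\tfrac M2,\ \beta,\ -\tfrac M2\right).$$
If $\alpha\ge0$, the first maximum is $\alpha+\beta$ and the second lies in $[\beta,\alpha+\beta]$. If $\alpha\le0$, the second is $\eta=\max(\beta,-M/2)$ and the first lies in $[\eta+\alpha,\eta]$. In both cases,
$$h_j\text{ lies between }\ell(j)\text{ and }\min\ell(j\pm\tfrac12).\tag{4}$$

Divide by $|z|$ and pass to a limit. We obtain $\ell(p)=xp+yp^2$ with $(x,y)\neq0$, numbers $h_j$ satisfying (4), and $\theta$ with $h_1,h_3\ge\theta\ge h_2,h_5$. By (4), there are $p\in\{1.5,2,2.5\}$ and $q\in\{4.5,5,5.5\}$ with $\ell(p),\ell(q)\le\theta$.

We cannot have $\ell\ge\theta$ at both ends of one chord and $\ell\le\theta$ at both ends of a crossing chord, since four points of the parabola would then be collinear. Applying this to $\{1,3\}$ and $\{p,q\}$ gives $\ell(j)<\theta$ for some $j\in\{1,3\}$. Then (4) gives $\ell(j\pm\frac12)\ge\theta$. The crossing chords $\{j-\frac12,j+\frac12\}$ and $\{j,q\}$ now give a contradiction. ∎

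## 6. Proof of Theorem D

The case $n=2$ is trivial, so let $n\ge3$. Write $\operatorname{rk}_A$ for the rank of a set of columns of $A$. We use the following known results.

* **(F1)** $\Pi$ is an irreducible affine variety of dimension $r+1$, defined by $\operatorname{rk}_A=\operatorname{rk}_{\mathcal M}$ on cyclic intervals. On its closure $\overline\Pi$, we have $\Delta_J=0$ for $J\notin\mathcal M$ [KLS]. The ring $\mathbb C[\Pi]$ is a cluster algebra with frozen variables inverted [GL]. Each cluster is a coordinate system on an open *cluster torus* of $\Pi$.
* **(F2)** $\mathbb C[\Pi]$ is a unique factorization domain, since this holds for braid varieties, which include open positroid varieties [CGGLSS, KLS]. The mutable variables of a cluster are pairwise non-associate irreducibles [GLS].
* **(F3)** The boundary measurement map of a reduced plabic graph, with nonzero complex weights, parametrizes an open torus in its open positroid variety. The twist carries this torus onto a cluster torus [MS]. The twist is quasi-cluster, and the source and target cluster structures quasi-coincide [CLSW, Pr]. Hence the boundary measurement torus is itself a cluster torus.
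* **(F4)** The plot has $k$ upward and $n-k$ downward rays. For $g^0_j=-\kappa_j^3$, its trivalent vertices are those of the graph $G_-$ built from the Le-diagram of $\mathcal M$ [KW11, KW14]. That construction creates two vertices for each of the $r$ pluses and then erases $n$ bivalent ones, leaving $2r-n$.

The vector $g^0$ is generic by (G2).

### Step 1: an arrangement of planes

We use the arrangement dual to the zonotopal tilings of [GPW]. It consists of the planes $\varphi_j=0$ in $\mathbb R^3$, where $\varphi_j(z,\theta)=g_j+v_j\cdot z-\theta$. Let $\mathcal P(g)$ be the family of sets $\{j:\varphi_j>0\}$ attached to its open chambers. It contains all cyclic intervals, as one sees by taking $z$ far away.

A generic vertical line meets a maximal chain in $\mathcal P(g)$. The label at its point $z$ is the greedy basis of this chain, which consists of the elements at which the rank jumps. Since $\operatorname{rk}_A\le\operatorname{rk}_{\mathcal M}$ on $\overline\Pi\setminus0$, it follows that
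$$U(g):=\{A\in\overline\Pi:\Delta_J(A)\ne0\ \ \forall J\in D\}=\{A\in\overline\Pi\setminus0:\operatorname{rk}_A=\operatorname{rk}_{\mathcal M}\text{ on }\mathcal P(g)\}.\tag{5}$$
In particular, $U(g)$ is an open subset of $\Pi$.

For $a<b<c<d$ there is a relation
$$\lambda_a\varphi_a-\lambda_b\varphi_b+\lambda_c\varphi_c-\lambda_d\varphi_d=\varepsilon(g),\tag{6}$$
with positive $\lambda$'s and $\varepsilon$ linear in $g$. Call the hyperplanes $\varepsilon=0$ *walls*. Distinct quadruples give distinct walls, and $g^0$ lies on none.

A small perturbation of a generic $g$ preserves each vertex of the plot. It creates no others, because the dual cells already tile $\operatorname{conv}\{v_J:J\in\mathcal M\}$. So we may assume that $g$ lies on no wall. The family $\mathcal P(g)$ is constant between walls.

At a general point of a wall, four planes meet in a point. Let $P$ be the set of $j$ with $\varphi_j>0$ there. Take nearby generic $g,g'$ with $\varepsilon(g)>0>\varepsilon(g')$. By (6), passing from $g$ to $g'$ replaces the tetrahedral chamber $Pac$ by $Pbd$. The other fourteen sets between $P$ and $Pabcd$ occur on both sides, and no other set changes.

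Let $\mathcal N=(\mathcal M/P)|\{a,b,c,d\}$, and write $\mathsf U_{i,j}$ for the uniform matroid of rank $i$ on $j$ elements. By (1):

$(*)$ If $\mathcal N$ has rank two and $ab,bc,cd,ad$ are bases, then $\mathcal N=\mathsf U_{2,4}$.

### Step 2: $|D^\circ|=r+1$

By the greedy algorithm, the bases dominant at $z$ form a direct sum of minors of $\mathcal M$, one for each level set of $j\mapsto g_j+v_j\cdot z$. So black vertices correspond to the triple points of the arrangement whose minor is $\mathsf U_{2,3}$. By (6), crossing a wall replaces the minors
$$\mathcal N/a,\ \mathcal N\backslash b,\ \mathcal N/c,\ \mathcal N\backslash d\qquad\text{by}\qquad\mathcal N\backslash a,\ \mathcal N/b,\ \mathcal N\backslash c,\ \mathcal N/d .$$
Both lists contain $\mathsf U_{2,3}$ equally often:

* If $e$ is a loop or coloop, then $\mathcal N/e=\mathcal N\backslash e$, and none of the other minors is $\mathsf U_{2,3}$.
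* For $\mathsf U_{2,4}$ and $\mathsf U_{3,4}$, both counts are two.
* For $\mathsf U_{1,4}$, and for rank two with two parallel pairs, both counts are zero.
* The remaining case is rank two with one parallel pair. The pair is cyclically adjacent by $(*)$, and both counts are one.

So the number of black vertices does not depend on $g$.

No edge is horizontal. A black vertex has two upward edges and one downward edge, and a white vertex has the reverse. Hence the number of black vertices minus the number of white vertices is $2k-n$. By (F4), there are $r-n+k$ black vertices.

Exactly $n-k+1$ regions are unbounded below. The other regions correspond bijectively, through their lowest points, to the black vertices and X-crossings. Thus $|D^\circ|=r+1$.

### Step 3: $U(g)$ is a torus

We first show that each probe coordinate is a Laurent polynomial in the label coordinates on $U(g)$. If $S_em\notin\mathcal M$, it is zero. Otherwise $\delta_{S_em}$ decreases linearly in the direction of the probe, so the probe ends at a node. Define the *height* of the probe to be the depth there.

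Apply Lemma 2 at that node, and drop the terms containing a non-basis of $\mathcal M$. In each remaining term, the depths of the factors at the node add up to the height of the probe. Depth decreases strictly along outgoing probes, so those that occur have smaller height. Induction on height proves the assertion. By Lemma 3,
$$\mathbb C[U(g)]=\mathbb C[\Delta_J^{\pm1}:J\in D].$$

At an X-crossing, $Sab$ and $Scd$ are not both in $\mathcal M$, since otherwise both would be dominant there. So $\Delta_{Sac}\Delta_{Sbd}=\Delta_{Sad}\Delta_{Sbc}$ on $\Pi$, which is the two-term relation of [KW14]. Working upward, every $\Delta_J$ with $J\in D$ is a Laurent monomial in those with $J\in D^\circ$.

The latter number $r+1=\dim\Pi$, so they are algebraically independent. Therefore $U(g)$ is a torus with these coordinates. Two coordinate systems on a torus differ by scalars and an element of $GL_{r+1}(\mathbb Z)$. **It remains to show that $U(g)$ is a cluster torus.**

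We will use that nested open tori in $\Pi$ are equal. Indeed, the inclusion embeds one character lattice in the other, with index equal to the degree of the extension of function fields, which is one.

### Step 4: the case $g=g^0$

Every set in $\mathcal P(g^0)$ is the set where a cubic with negative leading coefficient is positive. So it has the form $[1,i]\cup[a,b]$, where either interval may be empty.

Let $A$ be the boundary measurement matrix of the Le-network of $\mathcal M$ [Po], with arbitrary nonzero complex weights. It is in reduced row echelon form. Its first $i$ columns span the coordinate subspace of the rows with pivot at most $i$.

Paths in the network go only left and down. So the remaining rows form the boundary measurement matrix of the Le-diagram with those top rows deleted. By (F3), this matrix lies in a fixed open positroid variety, and the rank of its columns $[a,b]$ does not depend on the weights.

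Thus $\operatorname{rk}_A([1,i]\cup[a,b])$ does not depend on the weights. Taking positive weights shows that it equals the rank in $\mathcal M$. By (5), the boundary measurement torus lies in $U(g^0)$, so the two are equal. By (F3), $U(g^0)$ is a cluster torus.

### Step 5: crossing a wall

Keep the notation of Step 1, and put $U=U(g)$ and $U'=U(g')$. We show that if $U$ is a cluster torus, so is $U'$. The converse is symmetric. We may assume $U\ne U'$.

Let $W\supseteq U\cup U'$ be the open subset of $\Pi$ where $\operatorname{rk}_A=\operatorname{rk}_{\mathcal M}$ on $\mathcal P(g)\cap\mathcal P(g')$. For $A\in W$, consider the columns $a,b,c,d$ modulo the span of the columns in $P$. Their ranks agree with $\mathcal N$ except possibly on $ac$ and $bd$.

At a point of $U'\setminus U$, the columns $a,c$ are nonzero and parallel, although $ac$ is independent in $\mathcal N$. So $ab$, $bc$ and $abc$ have equal rank in $\mathcal N$, and that rank must be two. The same holds with $d$ in place of $b$. By $(*)$, $\mathcal N=\mathsf U_{2,4}$.

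Thus on $W$ the four columns span a plane, in which the determinants $[ab],[bc],[cd],[ad]$ are nonzero. Their ratios lie in the group $\Gamma$ of nowhere vanishing regular functions on $W$. So does the Plücker coordinate of the greedy basis of any maximal chain in $\mathcal P(g)\cap\mathcal P(g')$.

A vertical line through the tetrahedron $Pac$ gives a chain containing $Pi\subset Pac\subset Pacj$, with $i\in\{a,c\}$ and $j\in\{b,d\}$. Replacing $Pac$ by $Pij$ gives a chain in $\mathcal P(g)\cap\mathcal P(g')$. The coordinates of the two greedy bases have ratio $\pm[ac]/[ij]$.

Let $\xi$ be the label coordinate of one such line. Then every label coordinate for $g$ lies in $\Gamma\cup\Gamma\xi$. Define $\xi'$ in the same way for $g'$. Let $\mathcal A$ be the algebra spanned by $\Gamma$. Step 3 and the relation $[ac][bd]=[ab][cd]+[ad][bc]$ give
$$\mathbb C[U]=\mathcal A[\xi^{\pm1}],\qquad\mathbb C[U']=\mathcal A[\xi'^{\pm1}],\qquad F:=\xi\xi'\in\mathcal A .$$
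Since $U'\not\subseteq U$, the function $\xi$ has a zero on $U'$. Hence $\mathbb C[U]^\times/\Gamma$ is infinite cyclic, generated by $\xi$.

Write the cluster variables of $U$ as $x_i=u_i\xi^{e_i}$ with $u_i\in\Gamma$. They are regular on $U'$, so $e_i\ge0$. Choose a prime factor of $\xi$ in $\mathbb C[\Pi]$ that has a zero on $U'$. It divides every $x_i$ with $e_i>0$. By (F2), at most one $e_i$ is positive.

The $x_i$ generate $\mathbb C[U]^\times$ modulo scalars. So one exponent $e_j$ equals $1$ and the others vanish. Consequently $x_j$ is mutable and $\mathcal A=\mathbb C[x_i^{\pm1}:i\ne j]$.

Let $x_j'=H/x_j$ be the mutated variable, where $H\in\mathcal A$ is the exchange polynomial. Then
$$x_j'=\frac H{u_jF}\,\xi' .$$
Both $x_j'$ and $\xi'$ are transcendental over $\mathcal A$. Since $x_j'\in\mathbb C[\Pi]\subseteq\mathcal A[\xi'^{\pm1}]$, we have $H/F\in\mathcal A$. The Laurent phenomenon gives $\xi'\in\mathcal A[x_j'^{\pm1}]$, so $F/H\in\mathcal A$. Therefore $\mathbb C[U']=\mathcal A[x_j'^{\pm1}]$, and $U'$ is the torus of the mutated cluster.

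Every $g$ off the walls is joined to $g^0$ by a path crossing one wall at a time. Steps 4 and 5 complete the proof. ∎
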